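# Many-body phase diagram of weakly interacting Bose gases with Rashba spin-orbit coupling at all temperatures

Claude

*Autonomous unpublished manuscript*

**Abstract.** The phase diagram of a three-dimensional two-component Bose gas with Rashba spin-orbit coupling is derived from the many-body Hamiltonian in the thermodynamic limit. The interaction is weak, and the recoil energy is comparable to the mean-field energy. No condensate ansatz or Hartree-Fock decoupling is assumed. We prove that the Gibbs state consists locally of an unpolarized thermal cloud and a condensate that minimizes the Gross-Pitaevskii energy. When interspecies repulsion dominates, a fully polarized zero-momentum condensate occurs above a single threshold in the condensate density. We bound this threshold on both sides for every ratio of the couplings, and it always exceeds the earlier variational value. On heating, the zero-momentum condensate gives way to a modulated one before condensation is lost.

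---

Synthetic spin-orbit (SO) coupling has been realized in ultracold Bose gases, including a Rashba-like form [1]. For Rashba coupling the single-particle minimum is a ring in momentum space. The ideal gas therefore does not condense at finite temperature, and interactions select the ordered state. Mean-field theory gives a plane-wave (PW) phase and a spin density wave (SDW) phase [2].

Yu [3] added a fully polarized zero-momentum (ZM) phase and located its boundary with a two-momentum ansatz. He also found, in Hartree-Fock theory, that ZM condensation can emerge from a ferromagnetic normal state. He left the competition between ZM and SDW at intermediate temperatures open. Finite temperatures have also been treated by mean-field and Popov approximations [4], in a model with infinite-range interactions [5], and by simulations in two dimensions [6]. Domain-wall states beyond the ansatz were analyzed in one dimension in the Thomas-Fermi limit [7]. Rigorous free energies at temperatures of the order of the critical one are known for dilute spinless bosons [8]. We know of no such result for the Rashba gas with short-range interactions.

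In this work we determine the free energy and the local Gibbs state at any temperature, in the limit of weak interactions. The resulting phase diagram is summarized in Table I.

**Table I.** Phases at density $n$. Here $\delta g=g_{\uparrow\downarrow}-g$, and $T_c$ and $T_*$ are given by Eq. (25).

| Range | State |
|---|---|
| $T\ge T_c$ | unpolarized normal gas |
| $T<T_c$, $\delta g<0$ | condensate on the Rashba ring, with equal spin densities |
| $T_*<T<T_c$, $\delta g>0$ | modulated condensate (including any coexistence region) |
| $T<T_*$, $\delta g>0$ | fully polarized ZM condensate |

We start from the grand-canonical Hamiltonian in a periodic cube of side $L$ ($\hbar=2m=k_B=1$),

$$
\hat K=\int\hat\psi^\dagger\big(p^2+2k_0\,\boldsymbol\sigma\cdot\mathbf p_\perp-\lambda\mu\big)\hat\psi+\lambda\hat V,\qquad
\hat V=\frac12\sum_{\sigma\sigma'}\iint v_{\sigma\sigma'}(\mathbf r-\mathbf r')\,\hat\psi_\sigma^\dagger(\mathbf r)\hat\psi^\dagger_{\sigma'}(\mathbf r')\hat\psi_{\sigma'}(\mathbf r')\hat\psi_\sigma(\mathbf r). \tag{1}
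$$

The potentials $v_{\uparrow\uparrow}=v_{\downarrow\downarrow}=v$ and $v_{\uparrow\downarrow}=v_{\downarrow\uparrow}$ are continuous, even, nonnegative and of finite range, with $v(0)>0$. Put $g=\int v$, $g_{\uparrow\downarrow}=\int v_{\uparrow\downarrow}$ and $k_0=\kappa\sqrt\lambda$ with $\kappa>0$.

We let $L\to\infty$ first and then $\lambda\to0$. The physical couplings are $\lambda g$ and $\lambda g_{\uparrow\downarrow}$, and the recoil energy is $k_0^2=\lambda\kappa^2$. Their ratios stay fixed, so the limit covers the whole repulsive phase diagram of Ref. [3].

The condensate will be governed by the Gross-Pitaevskii functional

$$
\mathcal E_\mu[\psi]=\overline{|\nabla\psi|^2+2\kappa\,\psi^\dagger\boldsymbol\sigma\cdot\mathbf p_\perp\psi+U(\psi)-\mu|\psi|^2},\qquad U(\psi)=\frac g2|\psi|^4+\delta g\,|\psi_\uparrow\psi_\downarrow|^2, \tag{2}
$$

where the bar denotes a spatial average. Its pressure and equation of state are

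$$
P(\mu)=-\inf_\psi\mathcal E_\mu[\psi],\qquad e(n)=\sup_\mu\,[\mu n-P(\mu)]. \tag{3}
$$

The infimum runs over all $H^1$ spinors that are periodic on a cube of any size.

For $\delta g\le0$, the kinetic energy is at least $-\kappa^2\overline{|\psi|^2}$, and $U\ge(g+g_{\uparrow\downarrow})|\psi|^4/4$. The PW state saturates both bounds, so $e(n)=(g+g_{\uparrow\downarrow})n^2/4-\kappa^2n$.

For $\delta g>0$, put $r=\delta g/g$. We show that there is a single threshold $\Lambda(r)$ such that, for $n>0$, the ZM energy is exact precisely above it:

$$
e(n)=\tfrac12gn^2\iff P(gn)=\tfrac12gn^2\iff n\ge n_2\equiv\Lambda\kappa^2/\delta g. \tag{4}
$$

The threshold satisfies

$$
\max\Big\{\pi^2,\ \tfrac8{\sqrt3}+2\sqrt{r+\tfrac{16}3}\Big\}\le\Lambda(r)\le\tfrac{50}9\Big(1+\sqrt{1+\tfrac r2}\Big). \tag{5}
$$

The ZM boundary of Ref. [3] corresponds to $\Lambda=4+2\sqrt{r+4}$, which lies below this range for every $r$. For $r\to0$ it gives $8$, whereas Eq. (5) gives $9.86<\Lambda<11.12$. The two sides of Eq. (5) always differ by less than a factor of 2.

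To obtain Eq. (4), note that $e$ is convex and $e(n)\le gn^2/2$. Equality at $n$ therefore holds exactly when the tangent of slope $gn$ supports $e$, which is the first equivalence. For $\mu>0$, scaling shows that $gP/\mu^2$ depends only on $r$ and $\kappa/\sqrt\mu$. As a supremum of affine functions it is convex in $\kappa$. It is at least $1/2$, with equality at $\kappa=0$. Equality thus holds on a closed interval starting at $\kappa=0$, which is the second equivalence.

The lower bounds in Eq. (5) follow from $\psi=\sqrt n\,(\cos\theta(x),-i\sin\theta(x))$, with energy density

$$
n\theta'^2-2\kappa n\theta'+\tfrac12gn^2+\tfrac14\delta g\,n^2\sin^22\theta. \tag{6}
$$

A domain wall with $\theta'=\frac12\sqrt{\delta g\,n}\,\sin2\theta$ costs $n(\sqrt{\delta g\,n}-\pi\kappa)$ per unit area. A dilute periodic array of walls therefore beats the ZM state when $\delta g\,n<\pi^2\kappa^2$. This is Dzyaloshinskii's criterion [9], which also appears in Ref. [7].

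Next take $\theta'=k/(1+\frac12\cos4\theta)$. Then $\overline{\theta'}=k$, $\overline{\theta'^2}=2k^2/\sqrt3$ and $\overline{\sin^22\theta}=3/8$. Optimizing $k$ and $n$ gives

$$
P(\mu)\ge\frac{(\mu+\sqrt3\,\kappa^2/2)^2}{2g\,(1+3r/16)}.
$$

This exceeds $\mu^2/2g$ when $0<r\mu/\kappa^2<8/\sqrt3+2\sqrt{r+16/3}$.

The upper bound rests on an inequality valid for every periodic spinor:

$$
\overline{|\nabla\psi|^2+2\kappa\,\psi^\dagger\boldsymbol\sigma\cdot\mathbf p_\perp\psi}\ \ge\ -\frac{25}9\kappa^2\,\overline{|\psi|^2S^2},\qquad S=\frac{2|\psi_\uparrow\psi_\downarrow|}{|\psi|^2}. \tag{7}
$$

We prove it by adding terms of zero average, a method also used for chiral magnets [10]. By scaling, set $\kappa=1$. Write $\psi=(u_1,-iu_2)$ with $u_1=ae^{i\alpha_1}$ and $u_2=be^{i\alpha_2}$. Let $\mathbf e$ be the in-plane unit vector at angle $\alpha_2-\alpha_1$. Let $\partial_1$ and $\partial_2$ be the derivatives along $\mathbf e$ and $\hat z\times\mathbf e$, and define

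$$
X_1=\partial_1a,\qquad Y_1=a\,\partial_2\alpha_1,\qquad X_2=\partial_1b,\qquad Y_2=b\,\partial_2\alpha_2 .
$$

With $\partial_\pm=\partial_x\pm i\partial_y$, the SO energy density is

$$
2\,\mathrm{Re}(u_2^*\partial_+u_1-u_1^*\partial_-u_2)=2b(X_1-Y_1)-2a(X_2+Y_2).
$$

The averages of $|\partial_\pm u_j|^2$ both equal that of $|\nabla_\perp u_j|^2$. After dropping $|\partial_z\psi|^2$, we may therefore replace the gradient energy by

$$
\tfrac45\big(|\partial_+u_1|^2+|\partial_-u_2|^2\big)+\tfrac15\big(|\partial_-u_1|^2+|\partial_+u_2|^2\big)\ \ge\ \sum_j(X_j^2+Y_j^2)-\tfrac65X_1Y_1+\tfrac65X_2Y_2 .
$$

Put $(a,b)=|\psi|(\cos\theta,\sin\theta)$, so that $S=\sin2\theta$, and choose

$$
Q=|\psi|^2\Phi,\qquad\Phi=yS\cos2\theta,\qquad y=\frac2{2+S}.
$$

The vector field $Q\mathbf e$ is a locally Lipschitz function of $\psi$. Its divergence is $Q_aX_1+Q_bX_2+Q(Y_2/b-Y_1/a)$ and has zero average. Adding it turns the SO density into $2|\psi|(A_1X_1-B_1Y_1-A_2X_2-B_2Y_2)$, where

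$$
\begin{aligned}
A_1&=\Phi\cos\theta+q\sin\theta,& B_1&=(1+y\cos2\theta)\sin\theta,\\
A_2&=q\cos\theta-\Phi\sin\theta,& B_2&=(1-y\cos2\theta)\cos\theta,
\end{aligned} \tag{8}
$$

and $q=1-\frac12d\Phi/d\theta=S(1+2S)(4+S)/(2+S)^2$. These coefficients obey

$$
\sum_jA_j^2=\Phi^2+q^2,\qquad\sum_jB_j^2=\frac{S^2(5+4S)}{(2+S)^2},\qquad\sum_jA_jB_j=\Phi^2+\frac{qS(1+2S)}{2+S}.
$$

Minimizing over $X_j$ and $Y_j$ bounds the total density below by $-|\psi|^2Z$, with

$$
Z=\frac{25}{16}\sum_j\Big(A_j^2+B_j^2-\frac65A_jB_j\Big)=\frac{25}9S^2-\frac{5S^2(1-S)^2(59+92S+20S^2)}{36\,(2+S)^4}. \tag{9}
$$

On the set where $u_1u_2=0$, the SO density and the divergence vanish almost everywhere. This proves Eq. (7).

For $\mu>0$, the arithmetic-geometric mean inequality and the concavity of the square root give

$$
U-\mu|\psi|^2+\frac{\mu^2}{2g}\ \ge\ \mu|\psi|^2\Big(\sqrt{1+rS^2/2}-1\Big)\ \ge\ \mu|\psi|^2S^2\Big(\sqrt{1+r/2}-1\Big).
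$$

By Eq. (7), $P=\mu^2/2g$ once $\mu(\sqrt{1+r/2}-1)\ge25\kappa^2/9$. This is the upper bound in Eq. (5).

Now we turn to the many-body problem at temperature $T=1/\beta>0$. Let $N(p)=(e^{\beta p^2}-1)^{-1}$, and let $G(\mathbf r)$ be its inverse Fourier transform. The critical ideal gas without SO coupling has density $n_T=2G(0)=2\zeta(\frac32)(T/4\pi)^{3/2}$, and we call its pressure $\mathcal P_T$.

Let $\omega_\xi$ be the state of that gas displaced by a constant spinor, $\hat\psi\to\hat\psi+\xi$. By Wick's theorem, the value of $\hat V$ per volume in $\omega_\xi$ is $e_T+\mu_T|\xi|^2+U(\xi)$, where

$$
e_T=\tfrac14(g+g_{\uparrow\downarrow})n_T^2+\int vG^2,\qquad\mu_T=\tfrac12(g+g_{\uparrow\downarrow})n_T+\int vG. \tag{10}
$$

Our main result is that the exact pressure of Eq. (1) obeys, locally uniformly in $\mu$,

$$
\mathcal P=\mathcal P_T+\lambda\big[(\mu+2\kappa^2)n_T-e_T+P(\mu-\mu_T)\big]+o(\lambda). \tag{11}
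$$

Here $\mathcal P$ is any limit point as $L\to\infty$. At fixed density $n>n_T$, put $n_0=n-n_T$. The free energy density, defined as the Legendre transform of $\mathcal P$, is then

$$
\mathcal F=-\mathcal P_T+\lambda\big[e_T-2\kappa^2n_T+\mu_Tn_0+e(n_0)\big]+o(\lambda). \tag{12}
$$

Moreover, every sequence of Gibbs states has a subsequence that converges, in trace norm on each bounded region, to

$$
\omega=\int\omega_\xi\,d\nu(\xi),\qquad\int|\xi|^2d\nu=n_0, \tag{13}
$$

for a probability measure $\nu$ whose properties we determine below.

For the proof, consider a sequence with $\lambda\to0$ and convergent $\mu$. At each $\lambda$ we may take $L$ as large as needed to replace explicit momentum sums by integrals. We write $\int_p=L^{-3}\sum_{\mathbf p}$, and $C$ for constants independent of $\lambda$ and $L$.

First, we bound the pressure from below. Put $c=2\kappa^2+1$ and

$$
h=p^2+2k_0\boldsymbol\sigma\cdot\mathbf p_\perp+c\lambda\ \ge\ p^2/2+\lambda .
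$$

Integrating over the two helicity branches gives

$$
\int\frac{d^3p}{(2\pi)^3}\,\mathrm{tr}\,e^{-sh}=\frac{2e^{-\lambda s}\,I(k_0^2s)}{(4\pi s)^{3/2}},\qquad I(x)=e^{-x}\big[e^{-x}+\sqrt{\pi x}\,\mathrm{erf}\sqrt x\big].
$$

The function $I$ is bounded, and $I=1+O(x^2)$. Dominated convergence in the series $T\sum_jj^{-1}\int\mathrm{tr}\,e^{-j\beta h}$ shows that the ideal gas with dispersion $h$ has pressure

$$
\mathcal P_h=\mathcal P_T-\lambda n_T+o(\lambda). \tag{14}
$$

As a trial state, displace this gas by $\psi(\sqrt\lambda\,\mathbf r)$, where $\psi$ is smooth and periodic. A dilation by $1+o(1)$ makes the period fit the box. The displacement leaves the entropy unchanged. Since $h\ge p^2/2$, the thermal covariance tends uniformly to $G\,\delta_{\sigma\sigma'}$. Also $\psi(\sqrt\lambda\,\mathbf r)$ becomes constant over the range of the potentials, so Eq. (10) applies. The Gibbs variational principle yields

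$$
\mathcal P\ge\mathcal P_T+\lambda\big[(\mu+2\kappa^2)n_T-e_T-\mathcal E_{\mu-\mu_T}[\psi]\big]+o(\lambda).
$$

Optimizing over $\psi$ gives one half of Eq. (11).

Second, we control the momentum distribution of the exact Gibbs state. This state is translation invariant. Denote its $2\times2$ occupation matrix by $\gamma(\mathbf p)$, its density by $n$, and put $\mathcal V=\langle\hat V\rangle/L^3$. Quasi-free states maximize the entropy at given $\gamma$, so the entropy is at most $\sum_{\mathbf p}s(\gamma)$, with $s(\gamma)=\mathrm{tr}[(1+\gamma)\ln(1+\gamma)-\gamma\ln\gamma]$. Hence

$$
\mathcal P_h-\mathcal P\ \ge\ \int_pD+\lambda\big[\mathcal V-(\mu+c)n\big],\qquad D=\mathrm{tr}\,h\gamma-Ts(\gamma)-T\,\mathrm{tr}\ln(1-e^{-\beta h})\ge0. \tag{15}
$$

The left side is at most $C\lambda$ by the trial bound. Divide the box into small cubes $\Delta$ within which $v\ge v(0)/2$. Keeping only equal-spin pairs in the same cube gives $n^2\le C\langle\hat N_\Delta^2\rangle\le C(\mathcal V+n)$. Combined with Eq. (15), this gives

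$$
n,\quad\mathcal V,\quad\langle\hat N_\Delta^2\rangle,\quad\lambda^{-1}\!\int_pD\ \le\ C. \tag{16}
$$

For $0<\eta<1$, minimizing $\eta\,\mathrm{tr}\,h\gamma-Ts(\gamma)$ over $\gamma$ shows that

$$
D\ge(1-\eta)\,\mathrm{tr}\,h\gamma-T\,\mathrm{tr}\ln\frac{1-e^{-\beta h}}{1-e^{-\eta\beta h}}\ \ge\ (1-\eta)\,\mathrm{tr}\,h\gamma-2T\ln\frac1\eta . \tag{17}
$$

The first inequality with $\eta=1/2$ implies

$$
(p^2/2+\lambda)\,\mathrm{tr}\,\gamma\le\mathrm{tr}\,h\gamma\le2D+4Te^{-\beta p^2/4}. \tag{18}
$$

We call the modes with $p\le p_c=\lambda^{2/5}$ condensate modes. This choice makes $p_c^3=o(\lambda)$ and $\lambda=o(p_c^2)$. Equation (18) bounds the kinetic energy density by $C$, and its condensate part by $C\lambda$. For small fixed $p_1$, it also bounds the density in the ranges $p_c<p<p_1$ and $p>1/p_1$ by $Cp_1+o(1)$.

On the remaining shell $p_1\le p\le1/p_1$, $h$ tends uniformly to $p^2$. There $D$ is strictly convex in $\gamma$ and vanishes at $\gamma_h=(e^{\beta h}-1)^{-1}$. Thus $\|\gamma-\gamma_h\|\le\epsilon+C_\epsilon D$ for each $\epsilon>0$. Using Eq. (16) and letting $p_1\to0$, we find

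$$
\int_{p>p_c}\|\gamma(\mathbf p)-N(p)\|\to0. \tag{19}
$$

Third, we show that the thermal modes are Gaussian and independent of the condensate. The argument is a stability form of the convexity behind the Falk-Bruch and Roepstorff inequalities [11]. Let $E_i$ and $\rho_i$ be the eigenvalues and Gibbs weights of $\hat K$, in a basis of definite total momentum. For operators $X$ and $Y$, define

$$
(X,Y)=\langle X^\dagger Y+YX^\dagger\rangle=\sum_{ij}(\rho_i+\rho_j)X_{ij}^*Y_{ij},\qquad(\tau Y)_{ij}=\tanh\frac{\beta(E_j-E_i)}2\,Y_{ij}.
$$

Then $\tau$ is self-adjoint and $(X,\tau Y)=\langle[Y,X^\dagger]\rangle$. Let $\hat a=\hat\psi_{\mathbf p\sigma}$ be a mode in the shell, and let $J(t)=t\,\mathrm{artanh}\,t$. We have

$$
(\hat a,\hat a)=1+2\gamma_{\sigma\sigma},\qquad(\hat a,\tau\hat a)=1,\qquad(\hat a,J(\tau)\hat a)=\frac\beta2\big\langle[[\hat a,\hat K],\hat a^\dagger]\big\rangle=\frac{\beta p^2}2+O(\lambda).
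$$

The last estimate holds because the SO term has no diagonal spin element, and the double commutator with $\hat V$ is a quadratic operator bounded by $C\hat N/L^3$.

Put $t_p=\tanh(\beta p^2/2)=1/(1+2N(p))$. Since $J''\ge2$,

$$
(t-t_p)^2\le J(t)-J(t_p)-J'(t_p)(t-t_p).
$$

Insert $t=\tau$ and use the three identities. The terms of order one cancel when $\gamma_{\sigma\sigma}=N(p)$, so on the shell

$$
\|(\tau-t_p)\hat a\|^2\le C\lambda+C|\gamma_{\sigma\sigma}(\mathbf p)-N(p)|. \tag{20}
$$

Take a smooth, compactly supported spinor $f$. Split it in momentum space into a condensate part $f_0$, a shell part $f_1$ and a remainder $f_2$. Write $W(f)=e^{\hat\psi^\dagger(f)-\hat\psi(f)}$ and $\chi(f)=\langle W(f)\rangle$. Different momenta are orthogonal in $(\cdot,\cdot)$, so Eqs. (19) and (20) give $\|\hat\psi(f_1)-\tau\hat\psi(f_1/t_p)\|\to0$. By the Cauchy-Schwarz inequality, uniformly over unitary $X$,

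$$
\langle\{\hat\psi(f_1),X\}\rangle=\langle[\hat\psi(f_1/t_p),X]\rangle+o(1).
$$

Apply this to $X=W(f_0+sf_1)$, and apply its complex conjugate to $X^\dagger$. The difference of the two relations is

$$
\frac d{ds}\chi(f_0+sf_1)=-s\,\langle f_1,f_1/t_p\rangle\,\chi(f_0+sf_1)+o(1).
$$

The remainder changes $\chi$ by at most $\langle f_2,(1+2\gamma)f_2\rangle^{1/2}$. By Eq. (19), this is small when $p_1$ is small. Integrating over $s$ and letting $p_1\to0$ gives

$$
\chi(f)=\chi(f_0)\exp\Big[-\tfrac12\langle f,(1+2N)f\rangle\Big]+o(1). \tag{21}
$$

Fourth, we identify the condensate. The coherent-state (Husimi) distribution of the condensate modes [12] defines a classical random field $\varphi(\mathbf r)$ with a translation-invariant law. We denote its expectation by $\mathbb E$. Antinormal ordering shows that its covariance is $\gamma(\mathbf p)+1$ for $p\le p_c$, and that

$$
\mathbb E\,e^{2i\,\mathrm{Im}\langle\varphi,f\rangle}=\chi(f_0)\,e^{-\|f_0\|^2/2},\qquad\|f_0\|^2=O(p_c^3).
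$$

The added $1$ contributes $o(1)$ to the density and $o(\lambda)$ to the energy. In particular $\mathbb E|\nabla\varphi|^2\le C\lambda$, so $\varphi$ becomes constant on the support of $f$. Pass to a subsequence on which the law of $\varphi(0)$ converges to some $\nu$. Equation (21) then says that $\chi(f)$ converges to the characteristic functional of $\omega=\int\omega_\xi\,d\nu$. Such mixtures are the known equilibrium states of the ideal gas [13].

The reduced states on a ball have bounded particle number and bounded Neumann kinetic energy. The sum of these two operators has compact resolvent, so the reduced states are relatively compact in trace norm. The characteristic functional determines the limit, which proves the convergence in Eq. (13).

The interaction energy of a unit cube is a nonnegative local operator, so its expectation is lower semicontinuous under this convergence. The local density converges because its second moment is bounded. With $n_0=\int|\xi|^2d\nu$, we obtain

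$$
n\to n_T+n_0,\qquad\liminf\mathcal V\ge e_T+\mu_Tn_0+\int U\,d\nu. \tag{22}
$$

Comparison with Eq. (19) shows that $\mathbb E|\varphi(0)|^2\to n_0$. Hence the expectation of any continuous function of $\varphi(0)$ with at most quadratic growth converges to its $\nu$-average.

Finally, we compare with the functional (2). Along a further subsequence, define

$$
\mathcal T_2=\lim\lambda^{-1}\,\mathbb E|\nabla\varphi|^2,\qquad\mathcal T_1=\lim2\lambda^{-1/2}\,\mathbb E\,\varphi^\dagger\boldsymbol\sigma\cdot\mathbf p_\perp\varphi .
$$

The infimum in Eq. (3) is unchanged if $U$ is replaced by $U_M=U\min(1,M/|\psi|^2)$ with $gM/4\ge\mu+2\kappa^2$. To see this, write the kinetic energy as $|(\mathbf p+\kappa\boldsymbol\sigma_\perp)\psi|^2-2\kappa^2|\psi|^2$, and cut $|\psi|^2$ down to $M$ wherever it is larger. The covariant gradient term does not increase. Neither does $U_M-(\mu+2\kappa^2)|\psi|^2$, because $U\ge g|\psi|^4/4$.

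Apply this truncated bound to each rescaled realization $\varphi(\mathbf r/\sqrt\lambda)$ and take expectations. Since $U_M$ grows quadratically and $U_M\le U$, the limit gives

$$
\mathcal T_2+\kappa'\mathcal T_1+\int U\,d\nu-\mu'n_0\ \ge\ -P_{\kappa'}(\mu')\qquad\text{for all }\kappa',\mu', \tag{23}
$$

where the subscript displays the SO strength in Eq. (2).

Summing Eq. (17) over the condensate modes, and letting $\eta\to0$ after $\lambda\to0$, gives

$$
\liminf\lambda^{-1}\!\int_pD\ge\mathcal T_2+\kappa\mathcal T_1+cn_0 .
$$

Together with Eqs. (14), (15) and (22), this yields

$$
\liminf\frac{\mathcal P_T-\mathcal P}\lambda\ \ge\ e_T-(\mu+2\kappa^2)n_T+\Big[\mathcal T_2+\kappa\mathcal T_1+\int U\,d\nu-(\mu-\mu_T)n_0\Big]. \tag{24}
$$

By Eq. (23) the bracket is at least $-P(\mu-\mu_T)$. This completes the proof of Eq. (11).

The trial bound forces equality in Eq. (23) at $\kappa'=\kappa$ and $\mu'=\mu-\mu_T$. Consequently $n_0$ is a subgradient of $P$ at $\mu-\mu_T$, and

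$$
\mathcal T_2+\kappa\mathcal T_1+\int U\,d\nu=e(n_0).
$$

The slope of the bracket in Eq. (11) runs from $n_T$ to infinity. By convexity, $\mu$ therefore stays bounded when the density is fixed at $n>n_T$. Equations (12) and (13) follow. The same proof covers $n\le n_T$, where there is no condensate [14], and $T=0$ [15].

We can now read off the phases of the many-body state.

For $\delta g<0$, both bounds that gave the PW energy must be saturated. The condensate momenta concentrate on the Rashba ring, and $\nu$ is supported on $|\xi_\uparrow|^2=|\xi_\downarrow|^2=n_0/2$.

For $\delta g>0$ and $n_0>n_2$, Eq. (4) and the subgradient property give $\mu-\mu_T=gn_0$. We still have $P_{\kappa'}(gn_0)=gn_0^2/2$ for $\kappa'$ slightly larger than $\kappa$, so Eq. (23) implies $\mathcal T_1\ge0$. The equality case then reads

$$
\mathcal T_2+\kappa\mathcal T_1+\int\Big[\frac g2\big(|\xi|^2-n_0\big)^2+\delta g\,|\xi_\uparrow\xi_\downarrow|^2\Big]d\nu=0 .
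$$

Every term is nonnegative and must vanish. The condensate is therefore fully polarized, has constant density $n_0$, and has momenta $o(k_0)$. In particular,

$$
\langle\hat\psi^\dagger(0)\hat\psi(\mathbf r)\rangle=n_0+2G(\mathbf r)+o(1),
$$

uniformly for $|\mathbf r|$ up to any fixed multiple of $1/k_0$. This is the ZM phase.

For $\delta g>0$ and $0<n_0<n_2$, Eq. (4) gives $e(n_0)<gn_0^2/2$. The choice $\theta=\kappa x$ in Eq. (6) shows that $e(n_0)$ is also strictly below the PW energy. Since $\int U\,d\nu\ge gn_0^2/2$, the kinetic energy $\mathcal T_2+\kappa\mathcal T_1$ is strictly negative. A finite fraction of the condensate thus has momenta of order $k_0$. Equation (7), applied to $\varphi$, shows that $\xi_\uparrow\xi_\downarrow\ne0$ with positive probability. We call this the modulated phase.

The conditions $n_0=0$ and $n_0=n_2$ give the two temperatures of Table I:

$$
T_c=4\pi\Big[\frac n{2\zeta(3/2)}\Big]^{2/3},\qquad T_*=T_c\Big[1-\frac{\Lambda(r)\,\kappa^2}{\delta g\,n}\Big]_+^{2/3}. \tag{25}
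$$

Equation (5) turns the second formula into explicit bounds on $T_*$. By Eq. (12), any phase-separation interval of $e$ persists at finite temperature and is shifted rigidly by $n_T$.

This answers the intermediate-temperature question of Ref. [3] at weak coupling, and the answer differs from the Hartree-Fock scenario. That scenario requires $g_{\uparrow\downarrow}>2g$ and places the ZM condensate next to a ferromagnetic normal state. Here the ZM phase exists at $T>0$ for every $g_{\uparrow\downarrow}>g$, provided $n>n_2$. The thermal cloud stays unpolarized. Since $T_*<T_c$, a modulated phase always separates the ZM phase from the normal gas.

The results have the following limits.

- The couplings enter through their Born values, so hard cores are not covered.
- Condensation means a macroscopic occupation of momenta of order $k_0$ or less. We do not claim order at infinite distance for fixed $\lambda$; long-wavelength fluctuations are expected to destroy it in the modulated phase [5,16].
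- Temperature windows that shrink to zero with $\lambda$ are not resolved.
- We do not compute $\Lambda$ exactly or determine the width of the coexistence region. Nor do we prove that the modulated minimizer is a straight stripe.

In summary, the free energy and local Gibbs state of the weakly interacting Rashba Bose gas are obtained at all temperatures from the many-body Hamiltonian. The ZM phase is a true feature of this limit, but it requires a higher condensate density than the variational estimate. On heating, it turns into a modulated condensate before the gas becomes normal.

---

[1] Y.-J. Lin, K. Jiménez-García, and I. B. Spielman, Nature **471**, 83 (2011); A. Valdés-Curiel *et al.*, Nat. Commun. **12**, 593 (2021).

[2] C. Wang, C. Gao, C.-M. Jian, and H. Zhai, Phys. Rev. Lett. **105**, 160403 (2010).

[3] Z.-Q. Yu, arXiv:1304.2690.

[4] T. Ozawa and G. Baym, Phys. Rev. Lett. **110**, 085304 (2013); R. Liao *et al.*, arXiv:1401.0575.

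[5] P. Jakubczyk and M. Napiórkowski, arXiv:2410.06318.

[6] E. C. McGarrigle, K. T. Delaney, L. Balents, and G. H. Fredrickson, arXiv:2305.10390.

[7] A. Aftalion and R. Rodiac, arXiv:1710.03644.

[8] R. Seiringer, Commun. Math. Phys. **279**, 595 (2008); J. Yin, J. Stat. Phys. **141**, 683 (2010); A. Deuchert and R. Seiringer, arXiv:1901.11363.

[9] I. E. Dzyaloshinskii, Sov. Phys. JETP **20**, 665 (1965).

[10] X. Duan, arXiv:2610.39651; G. Di Fratta, C. B. Muratov, T. M. Simon, and V. V. Slastikov, arXiv:2611.02141.

[11] H. Falk and L. W. Bruch, Phys. Rev. **180**, 442 (1969); G. Roepstorff, Commun. Math. Phys. **46**, 253 (1976).

[12] For the use of coherent states for a sparse set of modes, see E. H. Lieb, R. Seiringer, and J. Yngvason, Phys. Rev. Lett. **94**, 080401 (2005), and Seiringer in Ref. [8].

[13] J. T. Lewis and J. V. Pulé, Commun. Math. Phys. **36**, 1 (1974).

[14] Let $0<n\le n_T$. Then $\mu$ is bounded above, by convexity. If it is also bounded below, Eq. (22) forces $n=n_T$ and $n_0=0$. If $\mu\to-\infty$, use $c=-\mu$ in $h$. Comparison with the ideal gas gives $\lambda^{-1}\int_pD+\mathcal V\le C$. Since $h\ge p^2/2+\lambda(|\mu|-2\kappa^2)$, the bound on $\mathrm{tr}\,h\gamma$ in Eq. (18) limits the condensate density to $C/(|\mu|-2\kappa^2)\to0$. It also keeps $\lambda\mu$ bounded, because $n>0$. The remaining steps, with $p^2$ replaced by $p^2-\lim\lambda\mu$, show that the local state is the unpolarized ideal gas.

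[15] At $T=0$, take a translation- and gauge-invariant mixture of ground states, and set $N=0$ and $D=\mathrm{tr}\,h\gamma$. By Eq. (19) the mode $f_1$ is empty with probability tending to one, so Eq. (21) follows without Eq. (20).

[16] C.-M. Jian and H. Zhai, Phys. Rev. B **84**, 060508 (2011).
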